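# SPARSE SYSTEMS OF PARAMETERS WITHOUT GRÖBNER BASES

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud and Sturmfels showed that if the initial terms of a set of polynomials generate an ideal of codimension $c$, then a system of parameters can be made from $c$ linear combinations that use each polynomial only once. We treat $n$ arbitrary homogeneous generators of an ideal of codimension $c$. For all $n$ and $c$ we determine, up to an absolute additive constant, how often a generator must be used in the worst case. It is always enough to use each one $\log_2(n/c)+O(1)$ times, which is sharp for $n\le 2^{\sqrt c}$. It is also enough to use each one $\lfloor c/2\rfloor$ times, which is the exact answer for large $n$. Our main theorem contains the theorem of Eisenbud and Sturmfels as its extreme case.

## Introduction

Let $S=k[x_1,\dots,x_m]$ be a polynomial ring over an infinite field, and let $\mathcal F$ be a set of $n$ polynomials generating an ideal of codimension $c$. Algorithms for radicals and primary decomposition, such as those of [Eisenbud-Huneke-Vasconcelos 1992], call for a *system of parameters* in this ideal: $c$ elements that again generate an ideal of codimension $c$. One looks for them in the form
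$$f_i=\sum_{f\in\mathcal F_i}\lambda_{i,f}\,f,\qquad \mathcal F_i\subseteq\mathcal F,\quad \lambda_{i,f}\in k,\quad i=1,\dots,c. \tag{$*$}$$
We define the *overlap* of $(*)$ to be the largest number of sets $\mathcal F_i$ that contain one element of $\mathcal F$. It bounds the factor by which the total number of terms grows in passing from $\mathcal F$ to $f_1,\dots,f_c$.

General linear combinations have overlap $c$. The main theorem of [Eisenbud-Sturmfels 1994] achieves overlap 1 when the initial terms of $\mathcal F$ for some term order already have codimension $c$. An example in that paper, found with Harris, shows that overlap 1 can be impossible for five forms of codimension four. For this reason Eisenbud and Sturmfels first enlarge $\mathcal F$ toward a Gröbner basis, which may be much larger and denser than $\mathcal F$.

Here we keep the given generators. For $n\ge c\ge2$, let $\mu(n,c)$ be the least integer such that any $n$ nonconstant forms generating an ideal of codimension $c$, in any number of variables, have a system of parameters $(*)$ of overlap at most $\mu(n,c)$. Put
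$$s=\lfloor c/2\rfloor-1,\qquad \kappa=\kappa(n,c)=\min\Bigl\{q\ge1:\ n\binom sq\le s\binom cq\Bigr\}.$$
We prove that
$$\kappa\ \le\ \mu(n,c)\ \le\ \min\bigl\{\lfloor c/2\rfloor,\ \max(\kappa+12,\,73)\bigr\}.$$
The number $\kappa$ is less than $2+\log_2(n/c)$, and its order of magnitude is $\min\{c,\,1+\log(n/c)\}$.

Section 1 contains the upper bound (Theorem 1.1), in a form that covers both homogeneous polynomials and the situation of Eisenbud and Sturmfels. It also shows that sets $\mathcal F_i$ of overlap $\log_2n+O(1)$ can simply be chosen at random (Theorem 1.2). Section 2 contains the lower bound, which holds even with polynomial coefficients and even on average over the generators. We show there as well that for arbitrary inhomogeneous polynomials the answer for large $n$ is $c-1$.

The best earlier bound we know for arbitrary forms is $c(n-c+1)$ summands in total, obtained by row reducing a general coefficient matrix; for this standard procedure see [Sommese-Wampler 2005, §13.5]. Our total is $n\log_2(n/c)+O(n)$. Related work treats parameters modulo monomial ideals [Herzog-Moradi 2021, Contreras-Reyes-Villarreal 2026] and the complexity of selecting a suitable subset of the generators [Bassik 2026].

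Two combinatorial tools are borrowed. Lemma 1.4 is a form of Frankl's bound for multiply intersecting families [Frankl 1987, Tokushige 2022], and we prove it by the induction of [Talagrand 1995]. For the use of such bounds with subadditive functions, see [Schechtman 2003] and [arXiv:2612.35816, Appendix B]. The double count that produces $\kappa$ is the one used for batch codes in [Paterson-Stinson-Wei 2009].

Throughout, $[n]=\{1,\dots,n\}$, zero sets are taken over the algebraic closure of $k$, and "almost all" refers to a nonempty Zariski open set.

## 1. Systems of parameters with small overlap

### The main theorem

Give the variables positive integer weights, and write $in(f)$ for the sum of the terms of $f$ of highest weight. Let $\mathcal F$ be a finite set of nonzero elements of a proper ideal of $S$.

**Theorem 1.1.** *Suppose that $in(\mathcal F)$ generates an ideal of codimension $c\ge2$. Divide $\mathcal F$ into $n$ classes $\mathcal G_1,\dots,\mathcal G_n$ such that the initial forms in each class have a nonconstant common factor; singleton classes are always allowed. Then there are unions of classes $\mathcal F_1,\dots,\mathcal F_c$ of overlap at most*
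$$\min\bigl\{\,n-c+1,\ \ \lfloor c/2\rfloor,\ \ \max(\kappa(n,c)+12,\,73)\,\bigr\}$$
*such that the polynomials $(*)$ generate an ideal of codimension $c$ for almost all $\lambda_{i,f}$. This remains true if each occurrence of each $f$ is multiplied by a product of factors of $in(f)$.*

If $\mathcal F$ is homogeneous, then $in(\mathcal F)=\mathcal F$ for the usual weights, so the theorem applies with no further hypothesis. At the other extreme, the initial terms of a finite set for a term order are its initial forms for suitable weights. A monomial ideal of codimension $c$ lies in an ideal generated by $c$ variables, so in this case we may take $n=c$ classes. The overlap is then 1, and we recover [Eisenbud-Sturmfels 1994, Theorem 1.3].

### A method that does not look at the polynomials

The sets in Theorem 1.1 depend on $\mathcal F$. If we accept $\log_2n$ in place of $\log_2(n/c)$, we need to know only $n$ and $c$.

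**Theorem 1.2.** *In the situation of Theorem 1.1, let $q$ be an integer with $\max(72,\,7+\log_2n)\le q\le c$. Put each class into $q$ of the sets $\mathcal F_1,\dots,\mathcal F_c$, chosen uniformly at random and independently for the different classes. With probability at least $0.99$, the resulting polynomials $(*)$ generate an ideal of codimension $c$ for almost all $\lambda_{i,f}$.*

**Algorithm 1.2′.**

*Input:* $n$ forms generating an ideal of codimension $c$.

Let $q$ be the smaller of $c$ and $\max(72,\,7+\lceil\log_2n\rceil)$. Add a random scalar multiple of each form to $q$ randomly chosen members of a list $f_1,\dots,f_c$, initially zero. Test the codimension, and start again if it is too small.

*Output:* A system of parameters of overlap at most $q$. ∎

Both theorems are proved by verifying the following criterion.

**Proposition 1.3** [Eisenbud-Sturmfels 1994, Proposition 1.4]. *Let $\mathcal F_1,\dots,\mathcal F_c$ be finite subsets of a proper ideal of $S$. Assume that for each $U\subseteq[c]$ the ideal generated by $\bigcup_{i\in U}\mathcal F_i$ has codimension at least $|U|$. Then the polynomials $(*)$ generate an ideal of codimension $c$ for almost all $\lambda_{i,f}$.*

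**Remarks.**

(i) For forms of different degrees, the output can be made homogeneous with the same overlap. Choose general linear forms $\ell_1,\dots,\ell_c$, and bring all members of $\mathcal F_i$ to the largest degree in $\mathcal F_i$ by powers of $\ell_i$. A prime containing the modified sets for $i\in U$ contains either $\mathcal F_i$ or $\ell_i$ for each $i\in U$. It therefore still has codimension at least $|U|$, and Proposition 1.3 applies. Example 2.4 shows that monomial multipliers would not do.

(ii) We have not tried to optimize the numerical constants.

### Proofs

For $W\subseteq[n]$, let $\rho(W)$ be the codimension of the ideal generated by the initial forms of $\bigcup_{j\in W}\mathcal G_j$. The function $\rho$ is monotone, and
$$\rho(\emptyset)=0,\qquad\rho(\{j\})\le1,\qquad\rho([n])=c,\qquad \rho(W\cup W')\le\rho(W)+\rho(W'). \tag{1.1}$$
The second property comes from the common factors. For the last one, note that the zero sets in question are stable under weighted scaling, so all their components contain the origin. Any two components therefore meet, and the affine dimension theorem gives the inequality. It follows from (1.1) that
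$$\rho(W)\ge c-\bigl|[n]\setminus W\bigr|. \tag{1.2}$$

Given subsets $E_1,\dots,E_b$ of $[n]$ and $U\subseteq[b]$, write $E_U=\bigcup_{i\in U}E_i$. Call $E_1,\dots,E_b$ a *Hall sequence* if $\rho(E_U)\ge|U|$ for all $U$.

Passing from polynomials to their initial forms cannot increase codimension. Hence a Hall sequence of length $c$ gives sets $\mathcal F_i=\bigcup_{j\in E_i}\mathcal G_j$ to which Proposition 1.3 applies. Multiplying $f$ by factors of $in(f)$ does not change the zero set of its initial form, which accounts for the last sentence of Theorem 1.1. It remains to construct Hall sequences, and for this we use only monotonicity and (1.1).

**Lemma 1.4.** *Let $W$ be a random subset of $[n]$ that omits each element independently with probability $p$. Let $r\ge2$ and $a\ge0$ be integers.*

*(a) If $0<\alpha\le1$ and $p+(1-p)\alpha^r\le\alpha$, then $\Pr(\rho(W)\le a)\le\alpha^{c-ra}$.*

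*(b) If $p\le e^{-y}$ and $(r-1)y\ge12/5$, then $\Pr(\rho(W)\le a)\le\exp\bigl(-\tfrac78\,y\,(c-ra)\bigr)$.*

*Proof.* Let $\mathcal A_1,\dots,\mathcal A_r$ be families of subsets of $[n]$, each closed under taking subsets. Suppose that every union $A_1\cup\dots\cup A_r$ with $A_i\in\mathcal A_i$ omits at least $t$ elements. We claim that
$$\prod_i\Pr(W\in\mathcal A_i)\le\alpha^{rt}.$$
This is clear if $t\le0$ or some family is empty, and these cases include $n=0$. We proceed by induction on $n$.

Let $W'=W\cap[n-1]$, and put $\beta_i=\Pr(W'\in\mathcal A_i)$ and $\gamma_i=\Pr(W'\cup\{n\}\in\mathcal A_i)$. Then $\gamma_i\le\beta_i$ and $\Pr(W\in\mathcal A_i)=p\beta_i+(1-p)\gamma_i$. The induction hypothesis gives
$$\beta:=\prod_i\beta_i\le\alpha^{r(t-1)},\qquad \gamma_i\prod_{j\ne i}\beta_j\le\alpha^{rt}\quad\text{for each }i.$$
If $\beta\le\alpha^{rt}$ we are done. Otherwise $x=\alpha^{rt}/\beta$ lies in $[\alpha^r,1]$, and $\gamma_i\le x\beta_i$. The convex function $(p+(1-p)x)^r-x$ is nonpositive at both ends of that interval. So the product to be bounded is at most $\beta(p+(1-p)x)^r\le\beta x=\alpha^{rt}$, proving the claim.

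For (a), take every $\mathcal A_i$ to be $\{A:\rho(A)\le a\}$. By (1.1) and (1.2) we may use $t=c-ra$.

For (b), let $z=e^{-y/8}$ and $\alpha=z^7$. Then $\alpha^{r-1}\le e^{-2.1}<1/8$. Since $p\le z^8$ and $1-z^8\le8(1-z)$, we have
$$p+(1-p)\alpha^r\le z^8+(1-z^8)\,z^7/8\le z^7=\alpha,$$
and (a) applies. ∎

**Lemma 1.5.** *There is a Hall sequence consisting of more than $c/9$ disjoint sets.*

*Proof.* Let $b=\lfloor c/9\rfloor$. If $b=0$, use the single set $[n]$. Otherwise distribute the elements of $[n]$ uniformly and independently among $2b$ sets $D_1,\dots,D_{2b}$. For $|U|=b$, Lemma 1.4(a) with $p=1/2$, $r=3$ and $\alpha=5/8$ gives
$$\Pr(\rho(D_U)\le2b)\le(5/8)^{3b}<4^{-b}.$$
There are fewer than $4^b$ such $U$, so we can fix a distribution with $\rho(D_U)>2b$ whenever $|U|\ge b$.

Call $U$ *deficient* if $\rho(D_U)<|U|$. Deficient sets have fewer than $b$ elements, and by (1.1) a union of two disjoint deficient sets is deficient. Let $B$ be maximal among the sets that are deficient or empty. No deficient set is disjoint from $B$. Thus the $D_i$ with $i\notin B$ form a Hall sequence of length at least $b+1$. ∎

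We next study the random choice in Theorem 1.2. For $0\le v,q\le c$, let
$$P(v,q)=\binom vq\Big/\binom cq=\prod_{i=0}^{q-1}\frac{v-i}{c-i}$$
be the probability that a random $q$-subset of $[c]$ lies in a given $v$-subset. It is nondecreasing in $v$, and
$$P(v,q+1)\le(v/c)\,P(v,q). \tag{1.3}$$
By definition $\kappa$ is the least $q\ge1$ with $nP(s,q)\le s$. Since $P(s,s+1)=0$ and $P(s,q)\le(s/c)2^{1-q}$ for $q\ge1$, we get
$$\kappa\le\lfloor c/2\rfloor,\qquad\kappa<2+\log_2(n/c). \tag{1.4}$$

**Lemma 1.6.** *Let $\max(72,\kappa+11)\le q\le c$. Put each $j\in[n]$ into $q$ of the sets $E_1,\dots,E_c$, chosen uniformly and independently.*

*(a) If $1\le|U|\le c/20$, then $\Pr\bigl(\rho(E_U)<2|U|\bigr)\le2^{-q|U|}$.*

*(b) With probability at least $1-10^{-4}$, we have $\rho(E_U)\ge|U|$ for all $U$ with $|U|\ge c/20$.*

*Proof.* Write $u=|U|$ and $v=c-u$. The set $E_U$ omits each element independently with probability $p=P(v,q)$. By (1.3), $p\le e^{-y}$ with $y=qu/c$.

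(a) Let $r=\lfloor c/(10u)\rfloor\ge2$. Since $\lfloor x\rfloor-1\ge x/3$ for $x\ge2$, we have $(r-1)y\ge q/30\ge12/5$. Apply Lemma 1.4(b) with $a=2u$, so that $c-ra\ge4c/5$. The probability is at most $e^{-0.7qu}\le2^{-qu}$.

(b) Let $J=\lceil c/q\rceil$, and note that $s+J\le c/2+c/q<0.52\,c$. We distinguish two ranges of $v$.

*First range: $v>s+J$ and $u\ge c/20$.* Here
$$c/20\le u\le(c+1)/2-c/q .$$
The concave function $u(c+1-2u)$ is at least $\frac{35}{36}c^2/q$ at both ends of this interval, because $q\ge72$. Also $y\ge3.6$. Lemma 1.4(b) with $r=2$ and $a=u-1$ gives
$$\Pr(\rho(E_U)<u)\le\exp\Bigl(-\frac78\cdot\frac qc\cdot u(c+1-2u)\Bigr)\le e^{-0.85c}.$$
The total over this range is at most $2^ce^{-0.85c}\le e^{-0.15c}<3\cdot10^{-5}$, since $c\ge72$.

*Second range: $v\le s+J$.* We first show that
$$P(s+J,\kappa+6)\le P(s,\kappa). \tag{1.5}$$

Suppose $J\le6$. Then
$$P(s+J,\kappa+6)\le P(s+J,\kappa+J)=P(s,\kappa)\prod_{i=0}^{J-1}\frac{s+J-i}{c-\kappa-i}.$$
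This is zero if $\kappa=s+1$. If $\kappa\le s$, it suffices to check that $s+J+\kappa\le c$. For $J\le2$ this follows from $2s+2\le c$. For $J\ge3$ it follows from $\kappa+J\le q<c/2$.

Suppose $J\ge7$. Then $q<c/6$, so $J\kappa\le c+q\le7c/6$ and $s+1-\kappa\ge c/3$. Therefore
$$\frac{P(s+J,\kappa)}{P(s,\kappa)}=\prod_{i=0}^{\kappa-1}\Bigl(1+\frac J{s-i}\Bigr)\le e^{7/2}<34 .$$
Since $0.52^6<1/50$, six applications of (1.3) give (1.5).

We deduce that $nP(v,\kappa+6)\le v$ for $1\le v\le s+J$. For $v>s$ this follows from (1.5) and $nP(s,\kappa)\le s$. For $v\le s$ it holds because $\binom v\kappa/v=\binom{v-1}{\kappa-1}/\kappa$ is nondecreasing in $v$. As $q\ge\kappa+11$, inequality (1.3) now yields $np\le v(v/c)^5$.

By (1.2), the event $\rho(E_U)<u$ requires $E_U$ to omit more than $v$ elements. This is impossible if $v<q$, since then $p=0$. For $v\ge q$ its probability is at most $\binom nvp^v\le(enp/v)^v$. The total over the second range is thus at most
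$$\sum_{q\le v\le s+J}\Bigl(\frac{ec}v\Bigr)^v\Bigl(e\Bigl(\frac vc\Bigr)^5\Bigr)^v\le\sum_{v\ge72}\bigl(e^2\cdot0.52^4\bigr)^v\le\sum_{v\ge72}0.55^v<10^{-5}.\qquad∎$$

*Proof of Theorem 1.2.* Since $c\ge72$, (1.4) gives $\kappa<\log_2n-4$, so Lemma 1.6 applies. By part (a), the probability that $\rho(E_U)<|U|$ for some $U$ with $|U|\le c/20$ is at most
$$(1+2^{-q})^c-1\le e^{1/128}-1<0.008,$$
where we used $c\le n$. Together with part (b), this shows that $E_1,\dots,E_c$ is a Hall sequence with probability at least $0.99$. ∎

*Proof of Theorem 1.1.* We give one Hall sequence of length $c$ for each of the three bounds.

*Overlap $n-c+1$.* Take $E_i=\{i,i+1,\dots,i+n-c\}$. Any $u\ge1$ of these intervals cover at least $n-c+u$ elements, and (1.2) applies.

*Overlap $\lfloor c/2\rfloor$.* Put $h=\lfloor c/2\rfloor$. Adding one element raises $\rho$ by at most one, so there is a $j$ with $\rho([j-1])=h$ and $\rho([j])=h+1$. Let $W=[j-1]$ and $W'=[n]\setminus[j]$. Take $h$ copies of $W$, one copy of $\{j\}$, and $c-h-1\le h$ copies of $W'$. By (1.1),
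$$\rho(\{j\})\ge1,\quad\rho(W')\ge c-h-1,\quad\rho(W'\cup\{j\})\ge c-h,\quad\rho(W\cup W')\ge c-1 .$$
Together with the values of $\rho$ on $W$, $W\cup\{j\}$ and $[n]$, these are all the inequalities required.

*Overlap $q+1$, where $q=\max(72,\kappa+11)$.* By the preceding case we may assume $q\le c$. Choose the $E_i$ as in Lemma 1.6, and call $U$ *thin* if $\rho(E_U)<2|U|$. By part (a), a thin set with $c/40<|U|\le c/20$ exists with probability at most $2^c\,2^{-72c/40}=2^{-4c/5}$. So we can fix a choice for which there is no such thin set and the conclusion of part (b) holds. Then $\rho(E_U)\ge|U|$ whenever $|U|>c/40$.

To repair the smaller sets, let $B$ be maximal among the sets of size at most $c/40$ that are thin or empty. No thin set $U$ of size at most $c/40$ is disjoint from $B$. For otherwise $B\cup U$ would be thin by (1.1) and of size at most $c/20$, hence of size at most $c/40$, contrary to maximality.

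Since $2|B|\le c/20$, Lemma 1.5 provides a Hall sequence of $2|B|$ disjoint sets. Group these in pairs, and add one pair to each $E_i$ with $i\in B$. The resulting sets $E'_1,\dots,E'_c$ have overlap at most $q+1$. For $|U|\le c/40$ we now have
$$\rho(E'_U)\ge\max\bigl(2|U\setminus B|,\ 2|U\cap B|\bigr)\ge|U| .$$
Thus they form a Hall sequence. ∎

## 2. Ideals that force large overlap

The next theorem extends the construction of [Eisenbud-Sturmfels 1994, Example 1.2], which treats $n=5$ and $c=4$.

**Theorem 2.1.** *For all $n\ge c\ge2$ there is a set $\mathcal F$ of $n$ forms of equal degree in $c$ variables, generating an ideal of codimension $c$, with the following property. If the polynomials $(*)$ form a system of parameters, even with coefficients $\lambda_{i,f}\in S$, then*
$$|\mathcal F_1|+\dots+|\mathcal F_c|>(\kappa-1)\,n .$$
*In particular the overlap is at least $\kappa$.*

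*Proof.* For each $T\subset[n]$ with $|T|=s+1=\lfloor c/2\rfloor$, choose an $s$-dimensional linear space $L_T\subset\mathbf P^{c-1}$. Since $2s<c-1$, we may take these spaces pairwise disjoint. Let $d=\binom n{s+1}$. Let $\Lambda_j$ be the linear system of forms of degree $d$ that vanish on all $L_T$ with $j\notin T$. Products of linear forms show that its base locus is exactly the union of those $L_T$. Choose a general $g_j\in\Lambda_j$, and put $\mathcal F=\{g_1,\dots,g_n\}$.

On $L_T$, which has dimension $s$, the $s+1$ systems $\Lambda_j$ with $j\in T$ have no base points. On the complement of all the $L_T$, which has dimension $c-1$, none of the $n\ge c$ systems has a base point. So the $g_j$ have no common zero in $\mathbf P^{c-1}$, and they generate an ideal of codimension $c$.

Now let $(*)$ be a system of parameters, and set $R_j=\{i:g_j\in\mathcal F_i\}$. We claim that an $s$-subset $V\subset[c]$ contains $R_j$ for at most $s$ indices $j$. Otherwise let $T$ consist of $s+1$ such indices. The $f_i$ with $i\notin V$ involve only forms $g_j$ with $j\notin T$, so they vanish on the $(s+1)$-dimensional affine cone over $L_T$. The other $s$ polynomials $f_i$ vanish at the origin, so their common zero set on this cone has positive dimension. This contradiction proves the claim.

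Averaging the claim over all $V$ gives
$$\sum_{j=1}^nP(s,|R_j|)\le s .$$
By (1.3), each term of the nonnegative sequence $P(s,0),\dots,P(s,c)$ is at most half the preceding one. The sequence is therefore nonincreasing and convex. If the mean of the $|R_j|$ were at most $\kappa-1$, Jensen's inequality would give $nP(s,\kappa-1)\le s$. This contradicts the minimality of $\kappa$ when $\kappa\ge2$, and it contradicts $n>s$ when $\kappa=1$. Finally, $\sum_j|R_j|=\sum_i|\mathcal F_i|$. ∎

**Corollary 2.2.** *Let $n\ge c\ge2$. All implied constants below are absolute.*

*(a) We have $\kappa\le\mu(n,c)\le\max(\kappa+12,73)$. The least total number of summands in $(*)$, for the worst set of $n$ forms, is $n(\kappa+O(1))$.*

*(b) If $n>s\binom cs$, then $\mu(n,c)=\lfloor c/2\rfloor$.*

*(c) We have $\mu(n,c)=1$ if and only if $c\le3$ or $n=c$.*

*(d) We have $\mu(n,c)=\Theta(\min\{c,\,1+\log(n/c)\})$. If $n\le2^{\sqrt c}$, then $\mu(n,c)=\log_2(n/c)+O(1)$.*

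*Proof.* Part (a) combines Theorems 1.1 and 2.1. So do (b) and (c), since $\kappa=s+1$ when $n>s\binom cs$, and $\kappa\ge2$ when $c\ge4$ and $n>c$.

For (d), the upper bounds follow from (1.4). If $\kappa\le s/2$, then
$$\frac nc\le\frac1{P(s,\kappa)}\le\Bigl(\frac c{s-\kappa}\Bigr)^\kappa=\bigl(2+O(\kappa/c)\bigr)^\kappa,$$
so $\log_2(n/c)\le\kappa+O(\kappa^2/c)$. If $\kappa>s/2$, then $\kappa$ has order $c$. This proves the first assertion. For the second, note that $n\le2^{\sqrt c}$ implies $\kappa<2+\sqrt c$. Then $\kappa^2/c$ is bounded, and $\kappa\le s/2$ except for bounded $c$. ∎

The case $c=3$, $n=4$ of (c), in three variables, is [Eisenbud-Sturmfels 1994, Proposition 1.9].

### What cannot be improved

Theorem 1.1 fails for inhomogeneous polynomials if the hypothesis on initial forms is dropped. The following example prescribes the polynomials on parallel hyperplanes, a device also used in [Bassik 2026].

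**Cautionary Example 2.3.** For arbitrary $\mathcal F$ of codimension $c\ge3$, overlap $c-1$ is always possible. Let $f_1$ be a nonzero member of $\mathcal F$, and let $f_2,\dots,f_c$ be general combinations of the other members. By prime avoidance, each $f_i$ raises the codimension. We show that $c-1$ cannot be lowered when $n>(c-2)\binom c2$.

Use the $c$ variables $x,z,y_1,\dots,y_{c-2}$. Choose distinct nonzero scalars $a_T$ indexed by the $(c-1)$-subsets $T\subset[n]$. By interpolation in $x$, choose $g_1,\dots,g_n$ vanishing at the origin such that on the hyperplane $x=a_T$ we have
$$g_j=0\ \text{ for } j\notin T,\qquad(g_j)_{j\in T}=\Bigl(1+\sum_{i=1}^{c-2} z^iy_i,\ y_1,\dots,y_{c-2}\Bigr).$$
There is no common zero on these hyperplanes. Now add to each $g_j$ a general linear form times $\prod_T(x-a_T)$. Vanishing at a given point off the hyperplanes, other than the origin, imposes $n\ge c$ independent conditions on these linear forms. So the common zero set becomes finite. It contains the origin, and hence has codimension $c$.

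Suppose that the columns of the scalar matrix $(\lambda_{i,g_j})$ indexed by some $T$ satisfy a nontrivial linear relation, with coefficients $w_0,\dots,w_{c-2}$. Then all the $f_i$ vanish on the curve
$$x=a_T,\qquad y_i=w_i\Big/\Bigl(w_0-\sum_{l=1}^{c-2}w_lz^l\Bigr),$$
because along it $(g_j)_{j\in T}$ is proportional to $(w_0,\dots,w_{c-2})$. Hence for a system of parameters any $c-1$ columns are independent. At most $c-2$ columns can then be supported in a given set of $c-2$ rows. So all but at most $(c-2)\binom c2$ of the $g_j$ are used at least $c-1$ times. ∎

Starting from a partial Gröbner basis, Eisenbud and Sturmfels equalize degrees by monomial multipliers. For arbitrary forms this is incompatible with small overlap.

**Cautionary Example 2.4.** Let $n\ge c=m\ge3$. For each $j\in[n]$ mark one point on every coordinate line of $\mathbf P^{c-1}$, all marked points being distinct. Choose large distinct degrees $d_j$. Let $g_j$ be a general form of degree $d_j$ vanishing at the points marked for the indices other than $j$. As in Theorem 2.1, the $g_j$ generate an ideal of codimension $c$.

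Let $f_i=\sum_ja_{ij}g_j$ be a homogeneous system of parameters, with each nonzero $a_{ij}$ homogeneous of degree $\deg f_i-d_j$. At the points marked for $j$, only $g_j$ is nonzero. So $a_{1j},\dots,a_{cj}$ cannot all vanish on a coordinate line. However, any $c-2$ nonconstant monomials do vanish together on some coordinate line. Each row of $(a_{ij})$ contains at most one nonzero constant, because the $d_j$ are distinct. Thus for at least $n-c$ indices $j$, the multipliers of $g_j$ have at least $c-1$ terms in all. ∎

Two questions remain open. The first is the exact value of $\mu(n,c)$ within the additive gap of Corollary 2.2(a). The second is how much codimension can be kept if one insists on overlap 1. By Lemma 1.5, any set of forms of codimension $c$ has $b>c/9$ disjoint subsets whose general combinations generate an ideal of codimension $b$. One cannot in general have $b>\lceil c/2\rceil+1$. Indeed, for the forms of Theorem 2.1 with $n\ge c^2/2$, some part of any partition into at most $c$ parts contains $\lfloor c/2\rfloor$ forms, and all the other parts vanish on the corresponding $L_T$.
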